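\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Lap}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\CcI}{\mathcal{C}_c^\infty}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Resolvent estimates on conic manifolds]{A short proof of the
resolvent estimate on non-trapping conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

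\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baskin and Wunsch that the cut-off
resolvent of a non-trapping conic manifold satisfies the non-trapping bound
in a logarithmic neighborhood of the real axis. The hypotheses and the
conclusion are theirs.

The proof quotes no theorem on propagation through cone points, and uses
neither the wave group nor Fourier integral operators. Its tools are the
sharp G\r{a}rding inequality on dyadic shells and a Rellich identity for one
ordinary differential equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a conic manifold of dimension $n\geq2$ which is Euclidean near
infinity, and let $\Lap\geq0$ be its Friedrichs Laplacian. Baskin and Wunsch
\cite{BW} estimated the resolvent of $\Lap$ at high frequency under three
hypotheses, which are stated precisely in Section~\ref{sec:assumptions}:
\begin{enumerate}
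\item Every geometric geodesic escapes to infinity.
\item A geometric geodesic meets the cone points at most twice.
\item Cone points are not conjugate along the geodesics that join them.
\end{enumerate}
The purpose of this paper is to give a simpler proof of their main result.

\begin{theorem}[Baskin--Wunsch]\label{thm:main}
Suppose that Assumptions~\ref{as:escape}--\ref{as:conjugate} hold, and let
$\chi\in\CcI(X)$. There are $\delta,C,T>0$ such that
$\chi(\Lap-\lambda^2)^{-1}\chi$ extends holomorphically from the upper
half-plane to
\[
\{\Re\lambda>\delta^{-1},\ \Im\lambda>-\delta\log\Re\lambda\}
\]
and satisfies there
\begin{equation}\label{eq:main}
\norm{\chi(\Lap-\lambda^2)^{-1}\chi}_{L^2\to L^2}\leq
C\abs{\lambda}^{-1}e^{T\abs{\Im\lambda}}.
\end{equation}
\end{theorem}

Applications to local energy decay, resonance expansions and local smoothing
can be found in \cite{BW}.

The difficulty in Theorem~\ref{thm:main} is that a wave striking a cone point
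is diffracted in all directions \cite{CT}, and so can travel between cone
points indefinitely. The proof in \cite{BW} shows that such waves become
smoother as time passes. It combines the diffractive and geometric
propagation theorems of Melrose--Wunsch \cite{MW}, which rest on the edge
calculus, with a normal form for pairs of coisotropic submanifolds, a
decomposition of the wave group indexed by words, and Vainberg's parametrix
\cite{Vainberg}. Galkowski \cite{Galkowski} made the last step quantitative
and found the generically optimal $\delta$, which our argument does not
recover. Hillairet--Wunsch \cite{HW} located the resonances nearest the real
axis by a stationary argument, using \cite{MW} and the description of the
diffracted wave by Ford--Wunsch \cite{FW}. Hintz \cite{Hintz} proved
semiclassical versions of the propagation theorems by means of a
semiclassical cone calculus and its second microlocal refinement.

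None of these propagation results is used here. We deduce
Theorem~\ref{thm:main} from a statement about \emph{outgoing quasimodes}.
These are solutions of $(\Lap-\lambda^2)u=O(h^\infty)$, with
$\Re\lambda=h^{-1}$ and $\Im\lambda=o(\log h^{-1})$, which have size at most
$h^{-o(1)}$ and receive nothing from infinity
(Definition~\ref{def:quasimode}). Below, $x$ is a positive function equal to
the distance to the cone points near those points.

\begin{theorem}\label{thm:quasimode}
Under Assumptions~\ref{as:escape}--\ref{as:conjugate}, let $u$ be an outgoing
quasimode. For each compact $B\subset X$ there is $c>0$ such that
$\int_B x^{-1}\abs{u}^2=O(h^c)$.
\end{theorem}

Since any positive power of $h$ will do, we can work with principal symbols
alone. All diffraction is then controlled by one number,
\begin{equation}\label{eq:D}
D=h+\int_{x\leq1}\frac{h}{x+h}\,\frac{\abs{u}^2}{x},
\end{equation}
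which measures the part of $u$ within a few wavelengths of the cone points.
The Wigner distribution of $u$ is transported along geometric geodesics with
an error of size $D$. If the test function contains a factor $x$, the error
is only of size $h$, however large $D$ may be. We first take this factor to
be the squared angular momentum, and find that the wave arriving at a cone
point concentrates at a polynomial rate on finitely many directions. It is
therefore small in a negative Sobolev norm on the link. An ordinary
differential equation carries this information to the tip, and shows that $D$
is small. Theorem~\ref{thm:quasimode} then follows as in a non-trapping
problem.

Several of the ideas are borrowed. Proving resolvent bounds by contradiction
and transport in phase space is the method of Burq \cite{Burq}, which
Duyckaerts \cite{Duyckaerts} applied on the real axis to several
inverse-square poles. The passage from quasimodes to polynomial bounds in
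logarithmic regions is as in Bony--Fujii\'e--Ramond--Zerzeri \cite{BFRZ2},
and the use of the maximum principle goes back to Tang--Zworski \cite{TZ};
see also \cite[Appendix~E]{BFRZ1}. The flow over the boundary, commutants
adapted to it, and the use of negative tangential norms to express
nonfocusing come from \cite{MW}. The observation that non-conjugacy yields
nonfocusing is due to \cite{BW}, and $h/x$ serves as the semiclassical
parameter in \cite{Hintz}. The identity in Section~\ref{sec:radial} is of the
type introduced by Morawetz--Ludwig \cite{ML}. What is new is the reduction
to $D$ and the direct estimate of $D$.

Apart from textbook analysis, we quote two facts: the normal form
\eqref{eq:normalform} of a conic metric, and the meromorphic continuation of
the resolvent.

\section{Geometric set-up}

Let $X$ be a manifold with compact boundary $Y$, whose components are called
\emph{cone points}. Let $g$ be a metric on $X^\circ$ such that the complement
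of a compact set $K$ is isometric to the exterior of a ball in $\RR^n$. Near
$Y$ we assume that $g=dx^2+x^2k$, where $x$ is a boundary defining function
and $k$ is a smooth symmetric $2$-tensor that restricts to a metric on $Y$.
By \cite[Theorem~1.2]{MW}, a collar of $Y$ has a product decomposition
$(x,y)$ in which
\begin{equation}\label{eq:normalform}
g=dx^2+x^2k(x),
\end{equation}
with $k(x)$ a smooth family of metrics on $Y$. Multiplying $g$ by a large
constant changes neither the hypotheses nor the conclusions of the theorems.
We may therefore assume that the collar is $\{x\leq2\}$ and that
$-k/2\leq\pa_xk\leq k/2$ on it. We extend $x$ smoothly to $X$, with values in
$(2,3]$ off the collar. We give $Y$ the metric $k(0)$, with Laplacian
$\Lap_Y$ and volume form $dy$. The volume form of $g$ on the collar is then
$x^{n-1}J\,dx\,dy$, where $J$ is smooth and positive and $J(0,y)=1$.

\subsection{Geodesics near a cone point}

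Write unit covectors over the collar as $\xi\,dx+x\,\eta\cdot dy$, so that
$\xi^2+\abs{\eta}^2=1$, where $\abs\eta$ is the norm defined by $k(x)$. These
coordinates extend $S^*X^\circ$ to a manifold $\Sigma$ with boundary
$\{x=0\}$. Let $\Phi_t$ be the geodesic flow on $S^*X^\circ$ and $H$ its
generator. Hamilton's equations give
\begin{equation}\label{eq:H}
xH=\xi(x\pa_x-\eta\cdot\pa_\eta)
+\Big(\abs\eta^2-\frac x2\,\pa_x\abs\eta^2\Big)\pa_\xi+H_{k(x)},
\end{equation}
where $H_{k(x)}$ is the Hamilton vector field of $\abs\eta^2/2$ on $T^*Y$.
Thus $xH$ is smooth on $\Sigma$ and tangent to $\pa\Sigma$. If
$w=x^2\abs\eta^2$ denotes the squared angular momentum, then on the collar
\begin{equation}\label{eq:Hbounds}
Hx=\xi,\qquad xH\xi\geq\tfrac12\abs\eta^2,\qquad \abs{Hw}\leq w.
\end{equation}
By the last inequality, a geodesic can reach $Y$ only if $w=0$ on it near
$Y$. We put
\[
\Lambda_\pm=\{0<x<2,\ \xi=\pm1,\ \eta=0\}.
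\]
The curves $y=\mathrm{const}$ in $\Lambda_+$ and $\Lambda_-$ are the
\emph{outgoing} and \emph{incoming rays} at $y$.

We write $y\sim y'$ if some geodesic of $Y$ of length $\pi$ joins $y$ to
$y'$. This is a closed relation. A \emph{geometric geodesic} is a
concatenation of geodesics of $X^\circ$ which, whenever it arrives at $Y$
along the ray at $y$, departs along the ray at some $y'\sim y$.

\begin{lemma}\label{lem:classical}
Let $\beta_\pm\in\CI(Y;[0,1])$ satisfy $\beta_-(y)\leq\beta_+(y')$ whenever
$y\sim y'$. There is a smooth function
$\phi_0\colon\Sigma\cap\{x\leq1\}\to[0,1]$ such that $\phi_0=\beta_\pm(y)$ on
$\Lambda_\pm$ and $H\phi_0$ is bounded below.
\end{lemma}

\begin{proof}
On $\pa\Sigma\cap\{\eta\neq0\}$ write $\xi=-\cos s$ with $0<s<\pi$. By
\eqref{eq:H}, the flow of $xH$ moves $y$ along a geodesic of $Y$ with speed
$\abs\eta=\sin s$, and $(xH)s=\sin s$. So $s$ is arclength on that geodesic.
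Its end points
\[
y_\pm=\exp_y\big(\pm\arccos(\pm\xi)\,\eta/\abs\eta\big)
\]
are constant along the flow, and $y_-\sim y_+$. Because
$\arccos t/\sqrt{1-t^2}$ is smooth on $(-1,1]$, the map $y_\pm$ extends
smoothly to $\pa\Sigma\cap\{\pm\xi>-1\}$, with $y_\pm=y$ at $\xi=\pm1$.

Let $\tau$ be smooth and nondecreasing, equal to $0$ for $\xi\leq-1/2$ and to
$1$ for $\xi\geq1/2$. On $\pa\Sigma$ set
$\phi_0=\tau(\xi)\beta_+(y_+)+(1-\tau(\xi))\beta_-(y_-)$. Then
\[
xH\phi_0=\tau'(\xi)\abs\eta^2\big(\beta_+(y_+)-\beta_-(y_-)\big)\geq0
\quad\text{on }\pa\Sigma.
\]
Extend $\phi_0$ to be independent of $x$ and homogeneous of degree zero in
$(\xi,\eta)$. The function $xH\phi_0$ is smooth on $\Sigma$ and nonnegative
at $x=0$, so it is at least $-Cx$.
\end{proof}

\subsection{Geometric assumptions}\label{sec:assumptions}

The following are the assumptions of \cite{BW}.

\begin{assumption}\label{as:escape}
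There is $T_0$ such that each geometric geodesic issuing from $K$ leaves a
fixed large ball containing $K$ before time $T_0$.
\end{assumption}

\begin{assumption}\label{as:collinear}
Three cone points never lie on one geometric geodesic.
\end{assumption}

\begin{assumption}\label{as:conjugate}
Along each geodesic of $X^\circ$ that begins and ends at cone points, the
flowouts of $\Lambda_+$ and $\Lambda_-$ meet transversally in $S^*X^\circ$.
\end{assumption}

As in the proofs of \cite{BW}, the cone points in the last two assumptions
need not be distinct. In \cite{BW} Assumption~\ref{as:conjugate} is phrased
for the corresponding conic submanifolds and for lengths less than $T_0$;
there are no longer geodesics between cone points, by
Assumption~\ref{as:escape}. The two flowouts have dimension $n$, so
transversality means that their tangent spaces intersect exactly in $\RR H$.

\subsection{Quasimodes}

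If $\varphi$ lies in the form domain of $\Lap$ and is supported in the
collar, then
\begin{equation}\label{eq:hardy}
\int x^{-1}\abs\varphi^2\leq C\norm\varphi\,\norm{\nabla\varphi}.
\end{equation}
For $\varphi\in\CcI(X^\circ)$ this Hardy inequality follows from
$(n-1)\int x^{n-2}\abs\varphi^2dx=-\int x^{n-1}\pa_x\abs\varphi^2dx$, and it
extends by density. If $u$ is locally in the domain of $\Lap$, and
$\psi\in\CcI(X)$ is real and locally constant near $Y$, then
\begin{equation}\label{eq:cacc}
\norm{\nabla(\psi u)}^2=\Re\ang{\Lap u,\psi^2u}+\norm{u\nabla\psi}^2.
\end{equation}

Let $h\to0$ along a sequence. We write $P\lesssim Q$ if
$P\leq C_\ep h^{-\ep}Q$ for every $\ep>0$, uniformly in any auxiliary
parameters. A quantity is \emph{small} if it is $O(h^c)$ for some $c>0$.

\begin{definition}\label{def:quasimode}
Let $\lambda=h^{-1}-i\gamma$, where $\gamma$ is real and
$\gamma=o(\log h^{-1})$. A sequence $u$, locally in the domain of $\Lap$, is
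an \emph{outgoing quasimode} if the following hold, with
$f=(\Lap-\lambda^2)u$.
\begin{enumerate}
\item For every compact $B\subset X$ we have $\int_Bx^{-1}\abs u^2\lesssim1$
and $\norm f_{L^2(B)}=O(h^\infty)$.
\item For some $R_1$, the semiclassical wavefront set of $u$ contains no point
$(z,\zeta)$ of the Euclidean end with $\abs z>R_1$ and $z\cdot\zeta<0$.
\end{enumerate}
\end{definition}

We fix such a $u$ until the end of Section~\ref{sec:weak}. Note that
$e^{C\abs\gamma}\lesssim1$ for every $C$. We also fix a smooth nonincreasing
$\psi$, equal to $1$ on $[0,1]$ and supported in $[0,2)$, and put
$\psi_r=\psi(x/r)$. By the definition and \eqref{eq:cacc},
\begin{equation}\label{eq:energy}
\int_{x\leq2r}\abs u^2\lesssim r,\qquad
\norm{\nabla(\psi_ru)}^2\lesssim rh^{-2}\qquad(h\leq r\leq1).
\end{equation}

\section{Propagation of a quasimode}

\subsection{The Wigner distribution}

Cover $X^\circ$ by finitely many charts, using coordinates $z=(\log x,y)$
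near $Y$. Take a subordinate partition of unity which is independent of $x$
near $Y$. In each chart use the semiclassical left quantization, with its
kernel cut off by a fixed function of $z-z'$ that has small support and
equals $1$ near $0$. Summing over the charts defines a quantization $\Op$.

Let $p=\abs\zeta_g^2$. A function $a$ on $\Sigma$ gives the symbol
$\tilde a=a(z,\zeta/\sqrt p)\,\kappa(p)$, where
$\kappa\in\CcI((0,\infty);[0,1])$ equals $1$ near $1$. Choose $\vartheta\geq0$
smooth and supported in $[1/2,2]$, with
$\sum_{l\in\mathbb Z}\vartheta(2^{-l}t)=1$ for $t>0$. Then
$\theta=\sum_{l\geq0}\vartheta(2^{-l}x/h)$ vanishes for $x\leq h/2$ and equals
$1$ for $x\geq h$. We set
\[
\mu_0(a)=\Re\ang{\Op(\tilde a)u,u},\qquad \mu(a)=\mu_0(\theta a).
\]
Call a real, possibly $h$-dependent, function $a\in\CI(\Sigma)$
\emph{admissible} if it is supported in a fixed compact set, and
$\sup\abs{Z_1\cdots Z_ma}\lesssim1$ for all $m\geq0$ and all smooth vector
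fields $Z_i$ tangent to $\pa\Sigma$. If $a$ is admissible, so is $xHa$.
Recalling \eqref{eq:D}, put $E_0=D$ and $E_1=h$.

\begin{lemma}\label{lem:transport}
Let $a$ be admissible and $j\in\{0,1\}$.
\begin{enumerate}
\item[(a)] If $a\geq0$, then $-\mu(x^{j-1}a)\lesssim E_j$.
\item[(b)] $\abs{\mu((H+2\gamma)(x^ja))}\lesssim E_j$.
\item[(c)] If $a$ is a function on $X$, then
$\abs{\mu(x^{j-1}a)-\int x^{j-1}a\abs u^2}\lesssim D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $a$ is supported in a shell $r/2\leq x\leq2r$ with
$h\leq r\leq6$. The substitution $\zeta\mapsto r\zeta$ turns $\Op(\tilde a)$
into a semiclassical operator with parameter $\hbar=h/r$. Its symbol is
supported in a fixed annulus in $\zeta$, and its derivatives are
$\lesssim1$. Moreover $h^2\Lap=\hbar^2\Lap_{g/r^2}$, and in our charts the
metrics $g/r^2$ are uniformly nondegenerate and bounded in $\CI$ on
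$r/4\leq x\leq4r$. The ordinary calculus \cite[Chapters 4 and 14]{Zworski}
thus applies uniformly in $r$. That is, operators of order zero are bounded,
products, adjoints and commutators are given by principal symbols with
relative error $O(\hbar)$, and an operator with nonnegative symbol has real
part at least $-O(\hbar)$ (the sharp G\r{a}rding inequality). The constants
involve finitely many derivatives of the symbols.

Let $m_r$ be the integral of $\abs u^2$ over $r/4\leq x\leq4r$, within a fixed
compact set. We claim that, up to terms $O(h^\infty)$,
\begin{equation}\label{eq:shell}
\begin{gathered}
-\mu_0(a)\lesssim\hbar m_r\ \text{ if }a\geq0,\qquad
\abs{\mu_0((H+2\gamma)a)}\lesssim r^{-1}\hbar m_r,\\
\Big|\mu_0(a)-\int a\abs u^2\Big|\lesssim\hbar m_r\ \text{ if $a$ is a
function on $X$}.
\end{gathered}
\end{equation}
The first bound is G\r{a}rding's inequality. Next,
$(h^2\Lap-1)u=-(2ih\gamma+h^2\gamma^2)u+h^2f$. A symbol of order zero which
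vanishes on $p=1$ is a multiple of $p-1$, so it contributes
$\lesssim\hbar m_r$ to the pairing with $u$. This gives the third bound.
Finally, the equation for $u$ shows that
\[
\tfrac ih\ang{[h^2\Lap,\Op(\tilde a)]u,u}
=-4\gamma\ang{\Op(\tilde a)u,u}+O(h^\infty).
\]
The operator on the left is $\Op(2\sqrt p\,\widetilde{Ha})$, up to an error
of norm $\lesssim\hbar/r$. As we have just seen, $\sqrt p$ may be replaced by
$1$. This gives the second bound.

For general $a$, apply \eqref{eq:shell} to $\vartheta(x/r)a$, with the
appropriate power of $x/r$ inserted, and sum over the $O(\log h^{-1})$ values
$r=2^lh$. In each case the total error is $\lesssim\sum_rr^{j-1}\hbar m_r$.
This is $\lesssim D$ for $j=0$ and $\lesssim h$ for $j=1$. In (b) there is the
further term $\mu_0(x^jaH\theta)$. It lives in the shell $r=h$ and is
$\lesssim h^{j-1}m_h$, which is one of the terms of the sum. In (c) there is
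the further term $\int(1-\theta)x^{j-1}a\abs u^2$, which is $\lesssim D$.
\end{proof}

We will use (a) and (b) together. If $a$ and $b$ are admissible, then
\begin{equation}\label{eq:commutator}
(H+2\gamma)(x^ja)\geq x^{j-1}b\quad\Longrightarrow\quad
\mu(x^{j-1}b)\lesssim E_j.
\end{equation}

\subsection{Propagation in the interior}

Let $\NN$ be the set of nonnegative, $h$-independent
$a\in\CcI(S^*X^\circ)$ for which $\mu(a)$ is small. It is closed under sums.
By Lemma~\ref{lem:transport}(a) with $j=1$, it contains every nonnegative
test function that is bounded by a multiple of one of its elements. Let
$S\subset S^*X^\circ$ be the common zero set of the elements of $\NN$. Then
$S$ is closed, and by compactness $\NN$ contains every nonnegative test
function whose support misses $S$. Since $\tilde a^2\leq C\tilde a$,
G\r{a}rding's inequality also shows that
\begin{equation}\label{eq:normsmall}
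\norm{\Op(\tilde a)u}\ \text{is small for every }a\in\NN.
\end{equation}

\begin{lemma}\label{lem:interior}
If $a\in\NN$ and the flow is defined on $\supp a$ up to time $t\in\RR$, then
$a\circ\Phi_{-t}\in\NN$. Hence $S$ is invariant under the flow. The backward
geodesic from any point of $S$ reaches a cone point.
\end{lemma}

\begin{proof}
Put $a_s=a\circ\Phi_{-s}$. By Lemma~\ref{lem:transport}(b) with $j=1$,
\[
\big|\pa_s\big(e^{-2\gamma s}\mu(a_s)\big)\big|
=e^{-2\gamma s}\abs{\mu((H+2\gamma)a_s)}\lesssim h.
\]
Integration proves the first two assertions. A backward geodesic that reaches
no cone point goes to infinity, by Assumption~\ref{as:escape}. It therefore
enters the region $\abs z>R_1$, $z\cdot\zeta<0$, which is disjoint from $S$.
\end{proof}

\subsection{Propagation through a cone point}

\begin{proposition}\label{prop:cone}
Let $y_0\in Y$, and suppose that $S$ contains none of the incoming rays at
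points $y\sim y_0$. Then there is a nonnegative $b\in\CcI(S^*X^\circ)$,
supported in the collar and positive at some point of the outgoing ray at
$y_0$, such that $wb\in\NN$. If $D$ is small, then also $b\in\NN$.
\end{proposition}

\begin{proof}
Let $\mathcal U\subset Y$ be the open set of points whose incoming ray misses
$S$. Since $\sim$ is closed, $y_0$ has a compact neighborhood $\mathcal V$
such that the compact set $\mathcal V'$ of points related to points of
$\mathcal V$ lies in $\mathcal U$. Choose $\beta_\pm\in\CI(Y;[0,1])$ with
\[
\beta_+(y_0)=0,\quad\beta_+=1\text{ off }\mathcal V,\qquad
\beta_-=0\text{ on }\mathcal V',\quad\beta_-=1\text{ off }\mathcal U.
\]
Lemma~\ref{lem:classical} gives $\phi_0$, with $H\phi_0\geq-C_0$ for some
$C_0\geq0$. Put
\[
\phi=\phi_0+Mx\xi+Nw,\qquad M=2C_0+4,\qquad r=1/(8M),
\]
where $N>0$ is to be chosen. On the set $\{x\leq2r,\ \phi\leq1/2\}$ we have
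$\abs\phi\leq1$ and $Nw\leq1$. By \eqref{eq:Hbounds}, $H(x\xi)\geq1/2$, so on
this set
\[
H\phi\geq-C_0+M/2-1=1,
\]
whatever the value of $N$.

The compact sets $\{r\leq x\leq2r,\ \xi\leq0,\ \phi\leq1/2\}$ decrease as
$N\to\infty$. On their intersection $w=0$, so $\xi=-1$ and
$\beta_-(y)\leq3/4$, and hence $y\in\mathcal U$. We may thus fix $N$ so large
that the corresponding set misses $S\cup\{\xi=0\}$.

Let $\omega$ be smooth and nonincreasing, positive on $(-\infty,1/2)$ and zero
on $[1/2,\infty)$. By the choice of $N$,
\[
-(H\psi_r)\,\omega(\phi)=b-b_-,
\]
where $b,b_-\geq0$ are test functions supported in $\xi>0$ and $\xi<0$
respectively, and $\supp b_-$ misses $S$. On the outgoing ray at $y_0$ we have
$\phi=Mx\leq1/4$ for $x\leq2r$, so $b$ is positive at some point of that ray.

Let $\Gamma=2\abs\gamma+1$ and $j\in\{0,1\}$, and set
$a=w^j\psi_r\,\omega(\phi)e^{-\Gamma\phi}$. Then $x^{-j}a$ is admissible. On
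$\supp a$ we have $\omega'(\phi)H\phi\leq0$, $Hw^j\leq w^j$ and
$\Gamma H\phi\geq2\gamma+1$. Therefore
\[
-(H+2\gamma)a\geq w^je^{-\Gamma\phi}(b-b_-)
\geq e^{-\Gamma}w^jb-e^{\Gamma}w^jb_-.
\]
By \eqref{eq:commutator}, $\mu(w^jb)\lesssim\abs{\mu(w^jb_-)}+E_j$, and
$w^jb_-\in\NN$. Taking $j=1$ and $j=0$ gives the two conclusions.
\end{proof}

\begin{remark}\label{rem:collinear}
The hypothesis of Proposition~\ref{prop:cone} holds whenever the geodesic
leaving $y_0$ ends at a cone point. Indeed, an incoming ray in $S$ at a point
$y\sim y_0$ would itself come from a cone point, by
Lemma~\ref{lem:interior}, and this would contradict
Assumption~\ref{as:collinear}.
\end{remark}

\section{The mass at the cone points}

In this section we prove the following.

\begin{proposition}\label{prop:D}
$D$ is small.
\end{proposition}

\subsection{Nonfocusing}

We first show that $u$ is nearly orthogonal to incoming spherical waves.

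\begin{lemma}\label{lem:nonfocusing}
There is $c>0$ such that
$\abs{\ang{u,e^{-ix/h}\varphi}}\leq Ch^c\norm\varphi_{H^1}$ for all
$\varphi\in H^1$ supported in $\mathcal Z=\{1/2\leq x\leq1\}$.
\end{lemma}

\begin{proof}
For a function $a$ on $\Sigma$, let $a_0(x,y)$ be its restriction to
$\Lambda_-$. We claim that for each $(x_*,y_*)\in\mathcal Z$ there is
$a\in\NN$ with $a_0\geq d(y,y_*)^2$ near $(x_*,y_*)$.

Let $q$ be the point of $\Lambda_-$ over $(x_*,y_*)$. The claim is clear if
$q\notin S$. If $q\in S$, then $q$ lies on a geodesic between cone points, by
Lemma~\ref{lem:interior}. Remark~\ref{rem:collinear} and
Proposition~\ref{prop:cone} give a point $q'=\Phi_{-t}(q)\in\Lambda_+$ and a
function $b$ with $b(q')>0$ and $wb\in\NN$. After shrinking the support of
$b$, we get $a=(wb)\circ\Phi_{-t}\in\NN$. Near $q$ this function is
comparable to the squared distance from the image under $\Phi_t$ of a
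neighborhood of $q'$ in $\Lambda_+$. That image contains the ray through $q$
locally. By Assumption~\ref{as:conjugate}, it is not tangent at $q$ to any
nonzero vector tangent to $\Lambda_-\cap\{x=x_*\}$. So $a_0\geq0$ vanishes on
$y=y_*$ and has positive definite Hessian in $y$. By Taylor's formula, a
multiple of $a$ satisfies the claim.

Adding finitely many such functions, we obtain $a\in\NN$ for which $a_0$
dominates on $\mathcal Z$ the squared distance from $y$ to a finite subset of
$Y$. In particular
\begin{equation}\label{eq:sublevel}
\operatorname{vol}\big(\mathcal Z\cap\{a_0\leq\ep\}\big)\leq C\ep^{1/2},
\qquad0<\ep<1.
\end{equation}

Write $\varphi=(a_0+\ep^2)\varphi_1$. By \eqref{eq:sublevel}, H\"older's
inequality and the embedding $H^1\subset L^s$ with $1/s=1/2-1/(n+1)$,
\[
\norm{\ep^2\varphi_1}\leq\ep\norm\varphi+\norm\varphi_{L^2(a_0\leq\ep)}
\leq C\ep^{1/(2n+2)}\norm\varphi_{H^1}.
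\]
On the other hand $\norm{\varphi_1}_{H^1}\leq C\ep^{-4}\norm\varphi_{H^1}$.
The symbol $\tilde a-a_0$ vanishes at $\zeta=-dx$, so it is a combination of
the components of $\zeta+dx$. It follows that
\[
\norm{\Op(\tilde a)^*(e^{-ix/h}\varphi_1)-e^{-ix/h}a_0\varphi_1}
\leq Ch\norm{\varphi_1}_{H^1}.
\]
Altogether,
\[
\abs{\ang{u,e^{-ix/h}\varphi}}\lesssim
\Big(\ep^{-4}\big(\norm{\Op(\tilde a)u}+h\big)+\ep^{1/(2n+2)}\Big)
\norm\varphi_{H^1}.
\]
Now use \eqref{eq:normsmall}, and take $\ep$ to be a sufficiently small
positive power of $h$.
\end{proof}

\subsection{The radial equation}\label{sec:radial}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
Let $\sigma=(x^{n-1}J)^{1/2}$. We regard
\[
v=\sigma u,\qquad V=(1+\Lap_Y)^{-1}v
\]
as functions of $x\in(0,2)$ with values in $L^2(Y)$. Norms and inner products
of such functions are taken in $L^2(Y)$, and primes denote $\pa_x$. Thus
$\int_0^2x^{-1}\norm v^2dx\lesssim1$. By \eqref{eq:normalform},
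\[
\sigma\Lap\sigma^{-1}=-\pa_x^2+x^{-2}A+x^{-1}Q(x),\qquad
A=\Lap_Y+\tfrac14(n-1)(n-3),
\]
where $Q(x)$ is a family of second order operators on $Y$, smooth up to
$x=0$. Since $(1+\Lap_Y)^{-1}$ commutes with $A$ and gains two derivatives,
\begin{equation}\label{eq:ode}
-V''+x^{-2}AV-\lambda^2V=F,\qquad
\norm F\leq Cx^{-1}\norm v+\norm{\sigma f},
\end{equation}
and $\norm V+\norm{AV}\leq C\norm v$.

\smallskip\noindent\emph{Step 1: the incoming part of $V$.}
Put $W=\lambda^{-1}e^{i\lambda x}(V'-i\lambda V)$, and choose
$\nu\in\CcI((1/2,1))$ with $\int\nu=1$. Integration by parts gives
\[
\int\nu W\,dx=-\int(2i\nu+\nu'/\lambda)e^{\gamma x}e^{ix/h}V\,dx.
\]
The inner product of this with a unit vector of $L^2(Y)$ has the form
$\ang{u,e^{-ix/h}\varphi}$, with $\varphi$ supported in $\mathcal Z$ and
$\norm\varphi_{H^1}\lesssim1$. By Lemma~\ref{lem:nonfocusing},
$\norm{\int\nu W\,dx}\lesssim h^c$, and we may assume that $c\leq1/3$. Also
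$W'=\lambda^{-1}e^{i\lambda x}(x^{-2}AV-F)$, so by the Cauchy--Schwarz
inequality
\[
\int_\ell^1\norm{W'}\,dx\lesssim h\int_\ell^1x^{-2}\norm v\,dx+O(h^\infty)
\lesssim h/\ell\qquad(0<\ell\leq1/2).
\]
Choose $\ell=Lh$ with $h^{-c}\leq L\leq2h^{-c}$ and
$\norm{v(\ell)}\lesssim1$, which is possible by the integral bound on $v$.
Then $\norm{W(\ell)}\lesssim h^c$, and hence
\begin{equation}\label{eq:incoming}
\norm{hV'(\ell)-iV(\ell)}\lesssim h^c.
\end{equation}

\smallskip\noindent\emph{Step 2: a Rellich identity.}
Let $F_1=F+(\lambda^2-h^{-2})V$, and define
\[
G=x\norm{V'}^2+xh^{-2}\norm V^2-x^{-1}\ang{AV,V}
-\Re\ang{V',V}-2L\Im\ang{V',V}.
\]
Differentiating and substituting $V''=x^{-2}AV-h^{-2}V-F_1$, we find
\begin{equation}\label{eq:rellich}
G'=2h^{-2}\norm V^2-2x\Re\ang{F_1,V'}+\Re\ang{F_1,V}+2L\Im\ang{F_1,V}.
\end{equation}
At $x=\ell$, completing the square and using \eqref{eq:incoming} gives
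\[
hG(\ell)=L\norm{hV'-iV}^2-L^{-1}\ang{AV,V}-\Re\ang{hV'-iV,V}\lesssim h^c.
\]

There is no contribution from $x=0$. To see this, fix $h$ and put
$U=x^{-(n-1)/2}V=(1+\Lap_Y)^{-1}(J^{1/2}u)$. Since $u$ has locally finite
energy and $\nabla_YJ=O(x)$, the function
$e=x^{n-1}(\norm{U'}^2+x^{-2}\norm{\nabla_YU}^2+\norm U^2)$ is integrable on
$(0,1)$. Integrating $U'$ from $x$ to $1$ then gives
$x^{n-2}\norm U^2\leq C\log(2/x)$. In terms of $U$,
\begin{multline*}
G=x^{n-1}\big(x\norm{U'}^2+xh^{-2}\norm U^2-x^{-1}\norm{\nabla_YU}^2\\
+(n-2)\Re\ang{U',U}-2L\Im\ang{U',U}\big).
\end{multline*}
Hence $\abs G\leq Cxe+C(xe\log(2/x))^{1/2}$. As $1/(x\log(2/x))$ is not
integrable at $0$, we conclude that $G\to0$ along a sequence $x\to0$.

For the error terms in \eqref{eq:rellich}, note that
$\abs{\lambda^2-h^{-2}}\lesssim h^{-1}\leq L/x$ on $(0,\ell)$. So
\eqref{eq:ode} and \eqref{eq:energy} give
\[
\int_0^\ell x\norm{F_1}^2dx\lesssim L^2,\qquad
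\int_0^\ell x\norm{V'}^2dx\leq
C\int_{x\leq\ell}\big(x\abs{\nabla u}^2+x^{-1}\abs u^2\big)\lesssim L^2.
\]
By Cauchy--Schwarz, the last three terms in \eqref{eq:rellich} have
$L^1(0,\ell)$ norms $\lesssim L^2$. Since $hL^2\leq4h^c$, integrating
\eqref{eq:rellich} yields
\begin{equation}\label{eq:Vsmall}
\int_0^\ell\norm V^2dx\lesssim h^{1+c}.
\end{equation}

\smallskip\noindent\emph{Step 3: interpolation.}
Let $1\leq R\leq L/2$. By \eqref{eq:energy},
\[
\int_0^{2Rh}\norm v_{H^1(Y)}^2dx\leq
C\int_{x\leq2Rh}\big(\abs u^2+x^2\abs{\nabla u}^2\big)\lesssim hR^3.
\]
Since $\norm v\leq C\norm V^{1/3}\norm v_{H^1(Y)}^{2/3}$, this bound and
\eqref{eq:Vsmall} imply
$\int_{x\leq2Rh}\abs u^2\lesssim h^{1+c/3}R^2$. Applying \eqref{eq:hardy} to
$\psi_{Rh}u$, and using \eqref{eq:energy} once more, we get
$\int_{x\leq Rh}x^{-1}\abs u^2\lesssim h^{c/6}R^{3/2}$. For $x\geq Rh$ the
factor $h/(x+h)$ in \eqref{eq:D} is at most $1/R$. Therefore
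\[
D\lesssim h+h^{c/6}R^{3/2}+R^{-1},
\]
and we take $R=h^{-c/15}$.
\end{proof}

\section{Weak non-trapping of quasimodes}\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{thm:quasimode}]
Now that $D$ is known to be small, Proposition~\ref{prop:cone} says that an
outgoing ray misses $S$ if all the incoming rays related to it do. By
Remark~\ref{rem:collinear}, no geodesic between cone points lies in $S$. By
Lemma~\ref{lem:interior}, $S$ then contains no incoming ray, and so by
Proposition~\ref{prop:cone} it contains no outgoing ray. A second application
of Lemma~\ref{lem:interior} shows that $S$ is empty. By
Lemma~\ref{lem:transport}(c), $\int_B\abs u^2$ is small for every compact
$B\subset X^\circ$.

It remains to treat the collar. Let
\[
\rho(x)=2x+\frac{\log(1+x/h)}{\log h^{-1}}.
\]
This function is concave and vanishes at $0$, so $\rho/x\geq\rho'$. For
$x\leq2$ and small $h$ we have $\rho\leq6$, and by \eqref{eq:Hbounds}
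\[
H(\rho\xi)\geq\rho'\xi^2+\frac{\rho\abs\eta^2}{2x}\geq\frac{\rho'}2
=1+\frac1{2(x+h)\log h^{-1}}.
\]
With $\Gamma=2\abs\gamma+1$, the function $a=\psi(x)e^{\Gamma\rho\xi}$ is
admissible, and
\[
(H+2\gamma)a\geq\frac{e^{-6\Gamma}}{2\log h^{-1}}\,\frac{\psi(x)}{x+h}
+e^{6\Gamma}\psi'(x).
\]
By \eqref{eq:commutator} and Lemma~\ref{lem:transport}(c),
\[
\int_{x\leq1}\frac{\abs u^2}x\leq D+\int\frac{\psi(x)}{x+h}\abs u^2
\lesssim D+\int\abs{\psi'(x)}\,\abs u^2,
\]
and the right side is small.
\end{proof}

\section{From weak non-trapping to the resolvent estimate}

\subsection{Preliminaries}

By \eqref{eq:hardy} and Rellich's theorem, $\mathbf 1_K(\Lap+i)^{-1}$ is
compact, so $\Lap$ is a black box perturbation of the Euclidean Laplacian.
Consequently $R(\lambda)=(\Lap-\lambda^2)^{-1}$ continues meromorphically
from $\Im\lambda>0$ to $\Re\lambda>0$, as a map from compactly supported
$L^2$ functions to functions locally in the domain of $\Lap$
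(\cite{SZ}; see also \cite[Chapter~4]{DZ}). For $M\geq2$ let
\[
\Omega_M=\{\Re\lambda\geq M,\ -M^{-1}\log\Re\lambda\leq\Im\lambda\leq1\}.
\]

\begin{lemma}\label{lem:maximum}
Let $P\geq0$ be self-adjoint. Suppose that $\chi(P-\lambda^2)^{-1}\chi$
continues holomorphically to $\Omega_M$, with norm at most $\abs\lambda^M$.
Then it satisfies the bound \eqref{eq:main}, with $T=M(M+1)$, for
$\Re\lambda\geq M$ and $\Im\lambda\geq-M^{-1}\log\Re\lambda$.
\end{lemma}

\begin{proof}
For $\Im\lambda\geq1$ the spectral theorem gives
$\norm{(P-\lambda^2)^{-1}}\leq\abs\lambda^{-1}$. The function
$\lambda e^{-iT\lambda}\chi(P-\lambda^2)^{-1}\chi$ is therefore bounded on
the upper edge of $\Omega_M$. It is bounded on the lower edge, where
$\abs{e^{-iT\lambda}}=(\Re\lambda)^{-M-1}$, and on the compact left edge. It
grows at most polynomially in $\Omega_M$. Multiply it by $e^{-\ep\lambda}$,
apply the maximum principle, and let $\ep\downarrow0$.
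\end{proof}

The free resolvent $R_0(\lambda)$ has the kernel
\[
\frac i4\Big(\frac\lambda{2\pi\abs{z-z'}}\Big)^{n/2-1}
H^{(1)}_{n/2-1}(\lambda\abs{z-z'}).
\]
For $\lambda\in\Omega_2$ and $z,z'$ in a bounded set, the standard bounds on
Hankel functions show that this is
$O(\abs\lambda^ne^{C\abs{\Im\lambda}}\abs{z-z'}^{1-n})$. By Schur's test,
Lemma~\ref{lem:maximum} applies for large $M$. Thus every cut-off free
resolvent satisfies \eqref{eq:main} in some $\Omega_M$.

\subsection{The resolvent estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:maximum}, it suffices to find $M$ such that
$\chi R(\lambda)\chi$ has no pole in $\Omega_M$ and has norm at most
$\abs\lambda^M$ there. Suppose that there is no such $M$. For each integer
$M\geq2$ we can then choose $\lambda\in\Omega_M$, not a pole of $R$, with
$\norm{\chi R(\lambda)\chi}>\abs\lambda^M$. Write $\lambda=h^{-1}-i\gamma$.
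As $M\to\infty$ we have $h\to0$ and $\gamma=o(\log h^{-1})$. There are nonzero
functions $f$, supported in $\supp\chi$, such that $u=R(\lambda)f$ satisfies
$\norm f\leq Ch^M\norm{\chi u}$.

Let $\chi_0\in\CcI(X)$ equal $1$ near $K\cup\supp\chi$, and let $B$ be a
compact neighborhood of $\supp\chi_0$. By \eqref{eq:hardy} we may normalize
$u$ so that
\begin{equation}\label{eq:normalization}
\int_Bx^{-1}\abs u^2=1.
\end{equation}
Then $\norm f=O(h^\infty)$. We check that $u$ is an outgoing quasimode.

The identity
\[
(1-\chi_0)u=R_0(\lambda)f_1,\qquad f_1=-[\Lap,\chi_0]u,
\]
holds when $\Im\lambda>0$, and so by continuation at every $\lambda$ that is
not a pole. By \eqref{eq:cacc}, $\norm{f_1}\leq C/h$. The bound on the free
resolvent now gives $\norm u_{L^2(B')}\lesssim1$ for every compact $B'$. This
is the first condition in Definition~\ref{def:quasimode}.

Choose $R_1$ so that $\abs{z'}<R_1-1$ on $\supp d\chi_0$. For $\abs z>R_1$,
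the asymptotics of Hankel functions give
\[
u(z)=\int e^{i\abs{z-z'}/h}\alpha(z,z')f_1(z')\,dz',
\]
where each derivative of $\alpha$ is locally $O(h^{-n})$. The $z$-gradient of
the phase is $(z-z')/\abs{z-z'}$, which has positive inner product with $z$.
Non-stationary phase therefore gives the second condition.

Theorem~\ref{thm:quasimode} now contradicts \eqref{eq:normalization}.
\end{proof}

\end{document}
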